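# Implementability of Global Protocols over Blocking, Prioritizing and Duplicating Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A global protocol is implementable if its participants can follow it using only local information. Li and Wies characterized implementability for network architectures satisfying six assumptions. Three of these say that sends never block, that sends never disable receives, and that messages are never duplicated. We give a characterization that needs none of the three. It is precise for all of their architectures, and for every network with a simple catch-up property and a natural notion of termination. Two buffer axioms imply these requirements, which brings bounded queues, bags and priority queues into scope under any topology. For finite protocols over such channels, we prove that implementability is $\Pi_2^p$-complete. It is co-NP-complete when no channel is bounded, and also for the four standard FIFO topologies when capacities are part of the input.

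## 1 Introduction

A global protocol describes a distributed interaction as though each message were sent and received in a single step. Such specifications underlie multiparty session types [5] and are closely related to message sequence charts [1, 11]. Their basic decision problem is *implementability*: are there local programs that, running over a given network, produce exactly the specified behaviors without deadlock?

For protocols in which each choice is made by one sender, Li, Stutz, Wies and Zufferey solved this problem over unbounded peer-to-peer FIFO channels [7, 8]. Li and Wies [10] then made the network a parameter. Their main theorem characterizes implementability by four Generalized Coherence Conditions, provided the network satisfies six assumptions F1–F6. They derive co-NP-completeness for five standard architectures.

These assumptions leave out familiar networks. Bounded channels violate F1, duplicating channels violate F2, and priority queues violate F5. Li and Wies name the first two as outside their model. A better proof cannot close this gap, because without the assumptions their conditions are neither necessary nor sufficient (§2). The main new phenomenon is that a message in transit can keep another participant from sending. Participants can then use the network as a lock and coordinate through it.

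We give two conditions that account for such coordination. *Front Coherence* replaces three of the four earlier conditions by one requirement on the first events of participants that have run ahead of the protocol. *Completability* weakens the fourth: a partial execution must be extensible along some run, though not along every run it agrees with.

Coordination through the network also changes the complexity of the problem. Shared one-slot channels make implementability $\Pi_2^p$-hard. Hence, unless NP = co-NP, no characterization at this level of generality can have short, efficiently checkable counterexamples. We prove a matching upper bound, even when bounded and unbounded channels are mixed.

*Contributions.*

- We characterize implementability for a class of networks that strictly contains the class of [10], with the same protocols and the same notion of implementation (Theorem 5.5).
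- We reduce our assumptions to two buffer axioms that permit blocking and priorities, and we show that a duplicating network is also an instance (§6).
- We show that peer-to-peer capacities induce a strict hierarchy of implementable protocols, with a polynomial cutoff for each finite protocol (Proposition 7.3).
- We prove $\Pi_2^p$-completeness for finite protocols over FIFO, bag and priority channels with arbitrary topology and capacities, and we identify large co-NP-complete cases (Theorems 7.4 and 7.5).

## 2 Motivating Examples

We write $p\to q{:}m$ for a message from $p$ to $q$, a dot for sequencing, and $+$ for choice. The events $!m$ and $?m$ are the send and the receive of the message with payload $m$. Unless stated otherwise, each ordered pair of participants has a channel of its own.

*A mixed choice resolved by the network.* A controller $r$ either stops a sensor $q$, or notifies a logger $t$ and collects a reading:
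$$\mathcal S_1=(r\to q{:}\mathit{stop})\;+\;(r\to t{:}\mathit{log})\cdot(q\to r{:}\mathit{data}).$$
Initially $q$ must be ready both to receive and to send, which the No Mixed Choice condition of [10] forbids. Suppose, however, that both directions between $r$ and $q$ share a single slot. If *stop* takes the slot first, $q$ cannot send and must receive it. If *data* takes it first, $r$ cannot send *stop* and must take the second branch. So $\mathcal S_1$ is implementable.

*A branch closed by an early send.* Let the pairs $(r,q)$ and $(p,t)$ share a single slot in
$$\mathcal S_2=(r\to q{:}a)\cdot(q\to t{:}b)\cdot(p\to t{:}c)\;+\;(r\to t{:}d)\cdot(p\to t{:}c).$$
The execution $!c$ agrees with the first branch but cannot be completed along it, so the Prefix Extensibility condition of [10] fails. The protocol is nevertheless implementable. After an early $!c$, participant $r$ takes the second branch, and once $r$ has sent either message the chosen branch runs to its end.

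*An error hidden by a priority.* Let $q$ have one unbounded inbox, in which $a$ outranks $c$, and consider
$$\mathcal S_3=(r\to q{:}a)\cdot(p\to q{:}c)\;+\;(r\to t{:}b)\cdot(p\to q{:}c).$$
Once $a$ has been sent, $q$ cannot take $c$ by mistake, and all four conditions of [10] hold. Yet every candidate implementation admits $!c\,?c\,!a$, which follows neither branch. So $\mathcal S_3$ is not implementable.

## 3 Preliminaries

*Words and events.* We write $u\le v$ if $u$ is a prefix of $v$. Fix possibly infinite sets $\mathcal P$ of participants and $\mathcal V$ of values. The set of *messages* is
$$\Gamma=\{p\to q{:}m\mid p,q\in\mathcal P,\ p\ne q,\ m\in\mathcal V\}.$$
A message $e$ has a send event $!e$, performed by its sender, and a receive event $?e$, performed by its receiver. Let $\Sigma$ be the set of events, and let $\mathrm{split}$ be the homomorphism $e\mapsto{!e}\,{?e}$.

*Projections.* For a word $w$ over $\Sigma$, let $w|_p$ be the subsequence of events of $p$. For a word $\alpha$ over $\Gamma$, put $\alpha|_p=\mathrm{split}(\alpha)|_p$. A participant is *active* in a word if its projection is nonempty, and *idle* otherwise. We use three relations:

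- $w\equiv\alpha$ if $w|_p=\alpha|_p$ for all $p$;
- $w\sqsubseteq\alpha$ ($w$ *agrees with* $\alpha$) if $w|_p\le\alpha|_p$ for all $p$;
- $w\sim\alpha$ if, for each $p$, one of $w|_p$ and $\alpha|_p$ is a prefix of the other.

For finite words with $w\sim\alpha$, the *residual* $w\setminus\alpha$ is obtained by deleting from $w$, for each $p$, the events of the longest common prefix of $w|_p$ and $\alpha|_p$. It consists of the events by which $w$ is ahead of $\alpha$. Comparing projections shows that, whenever $w\sim\alpha$,
$$w\sim\alpha\beta\iff (w\setminus\alpha)\sim\beta,\qquad w\sqsubseteq\alpha\beta\iff(w\setminus\alpha)\sqsubseteq\beta. \tag{1}$$

*Global protocols.* As in [8, 10], a *protocol* $\mathcal S$ is a deterministic, possibly infinite, labeled transition system (LTS) over $\Gamma$ with an initial state and a set of final states. It must satisfy three requirements:

- Final states have no outgoing transitions.
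- Every other reachable state has an outgoing transition.
- All transitions leaving a state have the same sender (*sender-driven choice*).

A *run* is the label sequence of a finite path from the initial state. A *maximal run* labels a path from the initial state that is infinite or ends in a final state. Every run extends to a maximal run.

## 4 Implementability modulo networks

Implementability depends on a network only through two languages, so we take these as the definition.

**Definition 4.1 (Network).** A *network* consists of a nonempty prefix-closed set of *compliant* words in $\Sigma^*$ and a subset of *matched* words. An infinite word is compliant if all its finite prefixes are.

An *architecture* in the sense of [10] assigns a channel to each ordered pair of participants. This assignment is its *topology*. Each channel starts out empty and has partial, deterministic operations for inserting and removing a message. A word is compliant if all its operations are defined, and matched if it also leaves every channel empty. In an architecture, therefore,
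$$\text{if $w$ is matched, then $wu$ is compliant exactly when $u$ is.} \tag{2}$$
The four standard FIFO architectures use one queue per ordered pair (`p2p`), one per sender (`sb`), one per receiver (`mb`), or one in total (`monob`).

*Implementations.* A *communicating LTS* (CLTS) consists of a deterministic LTS $T_p$ over the events of each participant $p$; see [2, 10]. A compliant word $w$ is a *trace* if each $w|_p$ labels a path from the initial state of $T_p$. A finite trace is *final* if it is matched and every $T_p$ accepts $w|_p$. The *language* of the CLTS consists of its final traces and its infinite traces. The CLTS is *deadlock-free* if every finite trace that is not final can be extended.

*Protocol semantics.* Call a finite or infinite word $z$ *full* if it is compliant and $z\equiv\rho$ for some maximal run $\rho$. Following [10], the *semantics* of $\mathcal S$ consists of the finite full words, together with the infinite words all of whose finite prefixes are prefixes of full words.

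**Definition 4.2 (Implementability).** A CLTS *implements* $\mathcal S$ if it is deadlock-free and its language is the semantics of $\mathcal S$. The protocol is *implementable* if some CLTS implements it.

## 5 Characterization of implementability

As in [7, 8], our witness is the *canonical implementation*. Its states for $p$ are the words $\alpha|_p$ for runs $\alpha$. A transition appends one event, and the accepting states are the projections of finite maximal runs. We call its finite traces *canonical traces*. Thus a canonical trace is a finite compliant word in which each participant follows some run, though not necessarily the same one.

An event $x$ of $q$ is *offered after* a run $\alpha$ if $\alpha|_q\,x\le\alpha'|_q$ for some run $\alpha'$.

*The starting point.* Li and Wies consider architectures in which the following hold for every finite compliant $w$ and all $\alpha,\beta\in\Gamma^*$.

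- **F1.** $wx$ is compliant for every send $x$.
- **F2.** No $?e$ occurs in $w$ more often than $!e$.
- **F3.** $\mathrm{split}(\alpha)$ is compliant.
- **F4.** If $w\equiv\alpha$, then $w$ is matched.
- **F5.** If $x$ is a send, $y$ is a receive and $wy$ is compliant, then $wxy$ is compliant.
- **F6.** Suppose $w\sqsubseteq\alpha\beta$, $w|_q=\alpha|_q$, and $wy$ is compliant for a receive $y$ of $q$. Then $vy$ is compliant for some $v\sqsubseteq\beta$ in which $q$ is idle.

Their theorem states that, for these architectures, implementability is equivalent to four conditions. In our notation they read as follows.

- *Send Coherence.* A send offered to $q$ after $\alpha$ is the next event of $q$ in some extension of $\alpha$.
- *No Mixed Choice.* No participant is offered both a send and a receive after the same run.
- *Generalized Receive Coherence.* Let $\alpha e\beta$ be a run, and let $q$ be the receiver of $e$. Let $v\sqsubseteq e\beta$, where $q$ is idle and the sender of $e$ is active in $v$. Then $vx$ is not compliant for any receive $x\ne{?e}$ offered to $q$ after $\alpha$.
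- *Prefix Extensibility.* A compliant word that agrees with a run $\alpha$ extends to a compliant word $w\equiv\alpha$.

*Revisiting the first three conditions.* Each of them concerns a participant that acts before the protocol has reached it. Such an action is harmless if the protocol can move forward consistently with everyone who has already acted. We require just one step of such progress.

**Definition 5.1 (Front Coherence).** A *challenge* is a triple $(\alpha,v,x)$ such that

1. $\alpha$ is a run, and $x$ is an event of some participant $q$ that is offered after $\alpha$;
2. $q$ is idle in $v$, and $v\sqsubseteq\beta$ for some run $\alpha\beta$;
3. $\mathrm{split}(\alpha)\,vx$ is compliant.

An *answer* is a word $\gamma$ such that $\alpha\gamma$ is a run, $vx\sim\gamma$, and some participant is active in both $vx$ and $\gamma$. A protocol satisfies *Front Coherence* if every challenge has an answer.

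An answer can be cut off after its first message that involves a participant active in $vx$. Whether an answer exists is therefore a reachability question in $\mathcal S$. It depends only on the state reached by $\alpha$ and on the *front* of $vx$, meaning the first event of each active participant.

The challenges $(\alpha,\varepsilon,x)$ with $x$ a send express Send Coherence. The other two conditions come from the following observation.

> **(O)** Let $(\alpha,v,x)$ be a challenge and $\alpha e$ a run. Suppose that $x$ is an event of the receiver of $e$, and that the sender of $e$ has $!e$ as its first event in $v$. Then the challenge has an answer exactly when $x={?e}$.

Indeed, sender-driven choice forces every answer to begin with $e$. When $x$ is a receive, (O) gives Generalized Receive Coherence. When $v={!e}$ and $x$ is a send, it gives No Mixed Choice, but only where the network can hold both messages. This is why $\mathcal S_1$ passes. Front Coherence also has challenges of none of these forms. In $\mathcal S_3$, the challenge $(\varepsilon,\ {!c}\,{?c},\ {!a})$ has no answer.

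*Revisiting Prefix Extensibility.* Protocol $\mathcal S_2$ shows that the completing run must be allowed to change.

**Definition 5.2 (Completability).** A word is *completable* if it is a prefix of a full word. A protocol satisfies *Completability* if every compliant word that agrees with a run is completable.

*The assumptions on the network.*

**Definition 5.3 (Catch-up network).** A network is a *catch-up network* if the following hold for every finite compliant $w$ and every $\alpha\in\Gamma^*$.

- **N1.** If $w\equiv\alpha$, then $w$ is matched. If $w$ is matched, then no $!e$ occurs in it more often than $?e$.
- **N2.** If $w\sim\alpha$, then $\mathrm{split}(\alpha)\,(w\setminus\alpha)$ is compliant.

N1 concerns only termination. N2 says that an execution can be rescheduled so that all of $\alpha$ happens first, one message at a time, and the remaining events follow in their original order. Taking $w=\varepsilon$ gives F3. N2 is an explicit counterpart of F6, suggested by the way F6 is derived in [10], where the witness is built by deleting the events of $\alpha$. We assume none of F1, F2 and F5.

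The main step is that answering one challenge at a time keeps all participants on a common run.

**Lemma 5.4.** *Over a catch-up network, or an architecture satisfying F1–F6, the following are equivalent.*

1. *$\mathcal S$ satisfies Front Coherence.*
2. *For every canonical trace $w$ and every run $\alpha$ with $w\sim\alpha$, there is a run $\alpha\beta$ with $w\sqsubseteq\alpha\beta$.*
3. *Every canonical trace agrees with a run.*

**Theorem 5.5 (Preciseness).** *Fix a catch-up network, or an architecture satisfying F1–F6. A protocol is implementable if and only if it satisfies Front Coherence and Completability. In that case the canonical implementation implements it.*

Both proofs are in §A.1. They allow infinitely many states, values and participants.

## 6 Reducing the catch-up property to buffer axioms

A *list buffer* stores its messages in order of insertion. Inserting $e$ appends it, and removing $e$ deletes its oldest occurrence. The buffer may refuse either operation, depending on $e$ and on the current list.

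**Definition 6.1 (Monotone architecture).** An architecture is *monotone* if each channel is a list buffer satisfying two axioms.

- **M1.** Every message $e$ can be inserted into the empty list and removed from the one-element list $e$.
- **M2.** An allowed operation stays allowed when entries are deleted from the list, other than the entry that the operation removes.

In a compliant word, the $i$-th $!e$ together with the $i$-th $?e$, if there is one, forms a *copy* of $e$. The copy is *pending* if the receive is absent. To *erase* a copy is to delete its events.

**Lemma 6.2.** *In a monotone architecture, erasing any set of copies preserves compliance. Every monotone architecture is a catch-up network.*

The proof is in §A.2.

**Example 6.3 (Queue architectures).** Take any topology. Give each channel a capacity in $\{1,2,\dots,\infty\}$, and allow insertion when the list is shorter than the capacity. Also give each channel one of two disciplines:

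- *FIFO:* only the first entry can be removed.
- *Priority:* messages have ranks, and an entry can be removed if no entry has a higher rank. A bag is the case where all ranks are equal.

M1 and M2 are immediate. We call these *queue architectures*. They include the five concrete architectures of [10], all their bounded variants, and the networks of §2.

**Example 6.4 (Duplication).** Let a word be compliant if each $?e$ is preceded by at least one $!e$. Let it be matched if, in addition, each message is received at least as often as it is sent. N1 is clear. For N2, take a receive $?e$ in $w\setminus\alpha$ and an earlier $!e$ in $w$. That send either survives in $w\setminus\alpha$ or is deleted, and in the latter case $e$ occurs in $\alpha$. So Theorem 5.5 applies, although F2 fails.

## 7 Derivatives of the characterization

A *finite* protocol has finitely many states and transitions. We write $n$ for its number of states, and restrict $\mathcal P$ and $\Gamma$ to the participants and messages that occur in it. An *instance* consists of a finite protocol and a queue architecture, both given explicitly, with finite capacities in unary.

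### 7.1 Checking implementability of finite protocols

Erasure lets us remove cycles from a run together with their messages. This bounds the challenges that matter.

**Lemma 7.1 (Short challenges).** *Over a monotone architecture, a finite protocol that violates Front Coherence has an unanswered challenge $(\alpha,v,x)$ with $|\alpha|<n^2$ and $v\sqsubseteq\beta$, where $\alpha\beta$ is a run and $|\beta|<(|\mathcal P|+1)n$.*

Completability is harder, because shortening a word changes what the participants know and might make the word completable. Call $e$ an *orphan* of a canonical trace $w$ if a copy of $e$ is pending in $w$ and there is no canonical trace $wu$ with $?e$ in $u$.

**Lemma 7.2 (Short orphans).** *Let a finite protocol satisfy Front Coherence over a monotone architecture. It violates Completability if and only if some canonical trace has an orphan. Over a queue architecture, this trace can be chosen of length polynomial in the instance.*

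The proof extends a trace until the set of events that remain possible stops shrinking. The participants then fall into groups that never again receive from one another. We align each group with a single position of a run, and show that cycles between these positions can be removed without enabling anything new. Both lemmas are proved in §A.3.

### 7.2 Implementability relationships

Let $I_k$ be the class of protocols implementable over `p2p` when every channel has capacity $k$.

**Proposition 7.3.** *We have $I_1\supsetneq I_2\supsetneq\cdots$, and each $I_k$ contains $I_\infty$. A finite protocol belongs to $I_\infty$ if and only if it belongs to $I_k$ for $k=(|\mathcal P|+1)n$.*

Smaller buffers help because a successful send reveals that earlier messages have been received. The proof is in §A.4.

### 7.3 Complexity of finite fragments

**Theorem 7.4.** *Implementability of finite protocols over queue architectures is $\Pi_2^p$-complete. Hardness holds for one fixed architecture, on an infinite supply of participants, whose channels all have capacity one.*

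**Theorem 7.5.** *The problem is co-NP-complete for each of the following classes of queue architectures:*

1. *those with no bounded channel, under any topology and any mixture of disciplines;*
2. *`p2p`, `sb`, `mb` and `monob`, with the capacities given in the input.*

The lower bound in Theorem 7.5 is inherited from unbounded `p2p` [8]. The upper bounds extend those of [8, 10].

In the reduction for Theorem 7.4, an early sender occupies channels according to an assignment to the universal variables, and then blocks the exit of a loop. The exit can be freed only by a round in which another participant finds a satisfying assignment to the existential variables. The upper bounds are proved in §A.5 and the reduction is given in §A.6.

## 8 Related Work

*Coherence conditions.* The closest work is [10], which builds on [7, 8] and their mechanization [9]. From these papers we take the protocol class, the semantics, the canonical implementation, and the strategy of associating a run with each of its traces. Definitions 5.1 and 5.2 generalize their conditions. Our treatment of F1–F6 in §A.1 adapts their soundness argument, and is included so that Theorem 5.5 covers all of their architectures.

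*Network-parametric realizability.* Di Giusto, Lozes and Urso [3, 4] study global types without the restriction to sender-driven choice, using a semantics of finite executions. Given a complement of the global type, they decide realizability in EXPSPACE for regular, causally closed communication models [4]. Bounded channels are not causally closed: one slot admits $!e\,?e\,!e\,?e$ but not $!e\,!e\,?e\,?e$. They also exhibit a protocol that is realizable with mailboxes but not with peer-to-peer channels. That example bears on the inclusion conjectured in [10], which we do not revisit.

*Boundedness.* Realizability has been studied for bounded message sequence graphs [1, 11]. There, boundedness is a property of the specification, and sends do not block.

*Synchrony.* Theorem 5.5 covers `monob` with capacity one, in which each send is immediately followed by its receive. It does not cover rendezvous communication, where a sender also waits for the receiver to be ready. That model is studied in [3, 6].

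## 9 Conclusion

Front Coherence and Completability characterize implementability over networks that may block, prioritize or duplicate messages. The canonical implementation remains a witness throughout, so synthesis is unaffected. The decision problem does change: shared bounded channels raise it from co-NP-complete to $\Pi_2^p$-complete. Our proofs are not mechanized, and we leave open the complexity for capacities written in binary.

## A Appendix

### A.1 Proofs for §5

F3 holds under either hypothesis on the network.

**Proof of Lemma 5.4.** Item 2 implies item 3 by taking $\alpha=\varepsilon$.

*Item 3 implies item 1.* Let $(\alpha,v,x)$ be a challenge. Then $\mathrm{split}(\alpha)vx$ is a canonical trace, so it agrees with a run $\rho$.

We claim that $\alpha\le\rho$. Otherwise, let $\delta$ be their longest common prefix, let $\delta e\le\alpha$, and let $r$ be the sender of $e$. Since $\delta|_r\,{!e}\le\rho|_r$, the run $\rho$ continues after $\delta$. Its next message has sender $r$ by sender-driven choice, and must therefore be $e$. This contradicts the choice of $\delta$.

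So $\rho=\alpha\gamma$ with $vx\sqsubseteq\gamma$, and $\gamma$ is an answer.

*Item 1 implies item 2.* We use lexicographic induction on $(|w|,|w\setminus\alpha|)$. If $w\setminus\alpha=\varepsilon$, then $w\sqsubseteq\alpha$. Otherwise it suffices to extend $\alpha$ to a run $\alpha'$ with $w\sim\alpha'$ and a shorter residual.

*Case 1: a catch-up network.* Write $w=w'x$, where $x$ is an event of $q$. Since $w'\sim\alpha$, induction gives a run $\alpha\beta$ with $w'\sqsubseteq\alpha\beta$. If $w|_q\le\alpha|_q$, then $w\sqsubseteq\alpha\beta$ and we are done.

Otherwise $\alpha|_q\le w'|_q\le(\alpha\beta)|_q$. Each message contributes at most one event of $q$. Hence we can write $\alpha\beta=\alpha_1\beta_1$ with $\alpha\le\alpha_1$ and $\alpha_1|_q=w'|_q$.

Put $v=w'\setminus\alpha_1$. Then $q$ is idle in $v$, and $v\sqsubseteq\beta_1$ by (1). Moreover $w\sim\alpha_1$ and $w\setminus\alpha_1=vx$, so N2 makes $\mathrm{split}(\alpha_1)vx$ compliant. Finally, $x$ is offered after $\alpha_1$ because $w$ is a canonical trace.

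Thus $(\alpha_1,v,x)$ is a challenge. Let $\gamma$ be an answer. Then $w\sim\alpha_1\gamma$ by (1), and $|w\setminus\alpha_1\gamma|<|vx|\le|w\setminus\alpha|$.

*Case 2: an architecture satisfying F1–F6.* Front Coherence has three consequences here.

(a) *If a send $!e$ of $q$ is offered after a run $\delta$, there is a run $\delta\gamma e$ with $q$ idle in $\gamma$.* This follows from an answer to $(\delta,\varepsilon,!e)$.

(b) *No participant is offered both a send and a receive after the same run.* Otherwise there is a run $\delta e$ such that a send $x$ is offered to the receiver of $e$ after $\delta$. By F1, $(\delta,!e,x)$ is a challenge, and by (O) it has no answer.

(c) *Let $\delta e\beta$ be a run and $q$ the receiver of $e$. Let $uy$ be a canonical trace with $y$ an event of $q$, $u\sqsubseteq\delta e\beta$ and $u|_q=\delta|_q$. Then $y={?e}$.* By (b), $y$ is a receive. F6 gives $v'\sqsubseteq e\beta$ with $q$ idle and $v'y$ compliant. If the sender of $e$ is idle in $v'$, replace $v'$ by $v'\,{!e}$, using F5. By F3, F4 and (2), $(\delta,v',y)$ is a challenge. Now apply (O).

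Let $v=w\setminus\alpha$. Write $w=w_1xw_2$, where $x$ is the first event that survives in $v$, and let $q$ perform $x$. Then $w_1\sqsubseteq\alpha$ and $w_1|_q=\alpha|_q$. If $x$ were a receive, $w_1x$ would violate F2. So $x$ is a send.

By (a), some extension of $\alpha$ involves a participant active in $v$. Stop at the first message that does, obtaining a run $\alpha_1e$ with $w\sim\alpha_1$ and $w\setminus\alpha_1=v$.

Suppose the sender of $e$ is active in $v$. By (b), its first event in $v$ is a send $!e'$. By (a) and sender-driven choice, $\alpha_1e'$ is a run. Replace $e$ by $e'$.

Suppose now that the receiver of $e$ is active in $v$. Write $w=uyu'$, where $y$ is its first event in $v$. Then $u\sim\alpha_1e$, so induction gives a run $\alpha_1e\beta$ with $u\sqsubseteq\alpha_1e\beta$. By (c), $y={?e}$.

In all cases $w\sim\alpha_1e$, and the residual is shorter. ∎

**Proof of Theorem 5.5.** *Completeness.* Suppose a CLTS $T$ implements $\mathcal S$. For each maximal run $\rho$, the word $\mathrm{split}(\rho)$ is full and hence a trace of $T$. So each $T_p$ can perform $\alpha|_p$ for every run $\alpha$, and every canonical trace is a trace of $T$.

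By deadlock freedom, each finite trace of $T$ extends to a word in the language of $T$. Hence every canonical trace is completable. This gives Completability. It also gives item 3 of Lemma 5.4, and therefore Front Coherence.

*Soundness.* Assume both conditions. By Lemma 5.4, every canonical trace is completable. Conversely, every finite prefix of a full word is a canonical trace, and every finite full word is final by N1 or F4. So the canonical implementation is deadlock-free, its language contains the semantics, and its infinite traces belong to the semantics.

It remains to show that a final trace $w$ is full. For each $p$, we have $w|_p=\alpha|_p$ for some finite maximal run $\alpha$. No send $x$ can follow this local history, since the challenge $(\alpha,\varepsilon,x)$ would have no answer.

Take a full word $wu\equiv\rho$, and suppose $u\ne\varepsilon$. By the previous paragraph, no participant's first event in $u$ is a send.

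- Under F1–F6, $u$ is compliant by (2) and begins with a receive. This contradicts F2.
- In a catch-up network, take the first position of $\rho$ whose two events are not both in $w$, and let $e$ be its message. Its send is in $w$, since otherwise it would be its sender's first event in $u$. Its receive is therefore not in $w$. So $w$ contains $!e$ more often than $?e$, contradicting N1. ∎

### A.2 Proofs for §6

**Proof of Lemma 6.2.** Execute the original word and the erased word side by side. We show by induction that each list in the second execution is the corresponding list in the first, minus the erased entries. A surviving send is allowed by M2. A surviving receive removes a surviving entry, which is the oldest occurrence of its message in both lists. So it too is allowed by M2, and the invariant is preserved.

A compliant word is matched exactly when each message is sent and received equally often. This gives N1.

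For N2, let $w\sim\alpha$, and let $e$ occur $k_e$ times in $\alpha$. Forming $w\setminus\alpha$ deletes the first $k_e$ sends and the first $k_e$ receives of $e$, as far as they exist. So $w\setminus\alpha$ arises by erasing copies and is compliant. By M1, $\mathrm{split}(\alpha)$ is matched. Now apply (2). ∎

### A.3 Proofs for §7.1

From here on all architectures are monotone. Let $w\sqsubseteq\rho$ be compliant. We assign the $i$-th copy of $e$ in $w$ to the position of the $i$-th occurrence of $e$ in $\rho$. Each participant has then acted at an initial segment of the positions that involve it. A position is *complete* if both of its events are in $w$. We use two facts.

*Draining.* If $w$ agrees with a run and has no pending copy, then $w$ is completable. Indeed, extend the run to a maximal one. Each position is complete or untouched, so we can append $!e\,?e$ for the untouched positions in order.

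*Cutting.* Let $\rho$ label a finite path in a protocol with $n$ states, and mark $k$ of its positions. Remove cycles from each of the $k+1$ unmarked stretches. The resulting $\rho'$ has length less than $(k+1)n$, and each marked position keeps its source and target states. Erase from $w$ the copies at removed positions. The result $w'$ is compliant by Lemma 6.2. Each participant has still acted at an initial segment of its positions, so $w'\sqsubseteq\rho'$.

**Proof of Lemma 7.1.** Take an unanswered challenge $(\alpha,v,x)$ with $v\sqsubseteq\beta$, where $x$ is an event of $q$. By (2), its compliance requirement says only that $vx$ is compliant.

There is a run $\alpha'e$ with $\alpha'|_q=\alpha|_q$ and $e|_q=x$. Consider the graph on pairs of states in which one component takes a transition not involving $q$, or both take transitions with the same label involving $q$. The pair $(\alpha,\alpha')$ yields a path in this graph. A shortest path with the same endpoints replaces $\alpha$ by a run of length less than $n^2$ that reaches the same state and after which $x$ is still offered.

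In $\beta$, mark the position of the first event of each participant active in $v$. If $x$ is a receive, also mark the position of its copy. There are at most $|\mathcal P|$ marks. Cut $\beta$, and erase the corresponding copies from $vx$. The result is a challenge with the same state and the same front, so it has no answer. ∎

**Proof of Lemma 7.2.** By Lemma 5.4, every canonical trace agrees with a run. A trace with an orphan is not completable, because a full word receives each message as often as it sends it.

Conversely, let $w_0$ be a compliant word that agrees with a run and is not completable. By Draining, every canonical trace extending $w_0$ has a pending copy.

*Step 1: stabilize the possible events.* For a canonical trace $w$, let $X(w)$ be the set of events occurring in words $u$ such that $wu$ is a canonical trace. This set can only shrink when $w$ is extended. Choose a canonical trace $w$ extending $w_0$ for which $X=X(w)$ is minimal. Then $X(w')=X$ for every canonical trace $w'$ extending $w$. In particular, each event of $X$ can be made to occur arbitrarily often.

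Let $D=\{e\mid{?e}\in X\}$. After extending $w$, we may assume that
$$\text{if $!e\in X$ and $e\notin D$, then a copy of $e$ is pending in $w$.}\tag{3}$$
Join two participants by an edge if they are the endpoints of a message in $D$. Call the connected components of this graph *groups*.

*Step 2: align each group with one position.* Choose a canonical trace $wu$ with $u=u_1\cdots u_{|\mathcal P|}$ such that each $u_j$ contains both events of some copy of each $e\in D$. This is possible because $?e$ can be made to occur more often than there are pending copies of $e$. Let $\rho$ be a run with $wu\sqsubseteq\rho$.

For a group $G$, let $i_G$ be the last position at which a member of $G$ acts in $w$, or $0$ if there is none. Let $\rho_G$ be the prefix of $\rho$ of length $i_G$.

We claim that in $wu$ every member of $G$ has performed all its events in $\rho_G$. Assume $i_G>0$, and call a member *ahead* once it has acted at a position $\ge i_G$. Some member is ahead after $w$. If a member is ahead before $u_j$, all its events in $u_j$ lie beyond $i_G$, so all its neighbors are ahead after $u_j$. By connectivity, all members are ahead after $u$, which proves the claim.

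Obtain $z$ from $wu$ by erasing, for each $G$, all copies sent by members of $G$ at positions beyond $i_G$. These copies lie entirely in $u$. Every receive in $u$ has its message in $D$, and so has its sender in the same group as its receiver. Hence the events erased for members of $G$ are exactly those beyond $i_G$.

Thus $z$ is a canonical trace extending $w$, with $X(z)=X$ and
$$z|_p=\rho_G|_p\quad\text{for every group $G$ and every }p\in G.$$
It follows that no message of $D$ is pending in $z$. Some message $e_0$ is pending in $z$, so $e_0\notin D$, and $e_0$ is an orphan. This proves the equivalence.

*Step 3: shorten the trace.* Now assume a queue architecture. In $\rho$, mark

- each position $i_G>0$,
- the position of every copy pending in $z$ on a bounded channel, and
- the position of the oldest pending copy of each message.

Cutting gives $z'\sqsubseteq\rho'$, both of polynomial length. For each $G$, some prefix $\rho'_G$ of $\rho'$ reaches the same state as $\rho_G$ and satisfies $z'|_p=\rho'_G|_p$ for all $p\in G$. We show that $X(z')\subseteq X$, which makes $e_0$ an orphan of $z'$.

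Suppose instead that $z'vy$ is a canonical trace with $v\in X^*$ and $y\notin X$. Let $G$ be the group of the participant performing $y$.

Every receive in $v$ has its message in $D$. It therefore belongs to a copy that is sent in $v$ from within the receiver's group. If $y={?e}$, then $y$ belongs to a copy pending in $z'$: either $!e\notin X$, so that $e$ is not sent in $v$, or (3) applies and the oldest copy is removed first.

So erasing the copies sent in $v$ from outside $G$ leaves a canonical trace $z'v_Gy$, where $v_G$ consists of the events of $G$ in $v$. We show that $zv_Gy$ is a canonical trace as well.

*Projections.* We have $z'v_Gy\sim\rho'_G$. This is clear for members of $G$, and for any other $p$ both projections are prefixes of $\rho'|_p$. Lemma 5.4 gives a run $\rho'_G\beta$ with $z'v_Gy\sqsubseteq\rho'_G\beta$, so $v_Gy\sqsubseteq\beta$. Since $\rho_G$ reaches the same state as $\rho'_G$, the word $\rho_G\beta$ is also a run. In $zv_Gy$, the members of $G$ follow $\rho_G\beta$ and all others follow $\rho$.

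*Compliance.* Each bounded channel has the same content after $z$ and after $z'$. Each unbounded channel has the same first entry and the same set of messages. These properties persist along $v_G$, which removes only entries that it has inserted. They determine which operations are allowed, so $zv_Gy$ is compliant.

Hence $y\in X(z)=X$, a contradiction. ∎

### A.4 Proofs for §7.2

A *stuck pair* $(w,\rho)$ consists of a run $\rho$ and a compliant word $w\sqsubseteq\rho$ with $w\not\equiv\rho$, such that no compliant extension of $w$ by one event agrees with $\rho$. If there is no stuck pair, then Completability holds: extend $w$ until $w\equiv\rho$, and apply Draining.

**Lemma A.1.** *Over `p2p` and `sb`, with any capacities, there is no stuck pair.*

*Proof.* Let $e$ be the message at the first incomplete position. Its channel is used only by its sender, all of whose earlier messages have been received. If this copy of $e$ has not been sent, the channel is empty and the send is allowed. Otherwise the copy is at the head of the channel and the receive is allowed. Either extension agrees with $\rho$. ∎

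**Proof of Proposition 7.3.** By Lemma A.1 and Theorem 5.5, membership in $I_k$ is equivalent to Front Coherence. Raising the capacity only adds challenges, and answers do not depend on the network. This gives the inclusions.

For strictness, consider
$$(r\to q{:}a)^{k+1}\cdot(r\to p{:}b)\cdot(p\to q{:}c)\;+\;(r\to p{:}d)\cdot(p\to q{:}c).$$
A canonical trace agrees with the branch chosen by $r$, unless $r$ chooses the first branch and $q$ begins with $?c$. In that branch, $c$ is sent only after all $k+1$ copies of $a$. With capacity $k$, participant $q$ must have received one of them by then, so Lemma 5.4 gives Front Coherence. With capacity $k+1$, the canonical trace $(!a)^{k+1}\,!b\,?b\,!c\,?c$ agrees with no run.

Finally, let a finite protocol lie outside $I_\infty$. By Lemma 7.1, it has an unanswered challenge in which $vx$ has at most $(|\mathcal P|+1)n$ sends. This remains a challenge at that capacity. ∎

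### A.5 Complexity: upper bounds

One can check in polynomial time whether a word is a canonical trace, by simulating the channels and testing each projection for membership in a nondeterministic automaton. Whether a challenge has an answer is a reachability question in $\mathcal S$. So by Lemma 7.1, violation of Front Coherence is in NP.

**Proof of the upper bound in Theorem 7.4.** Assume Front Coherence, and let $e$ be pending in a canonical trace $w$. If $e$ is not an orphan, there is a canonical trace $wu\,{?e}$ with no $?e$ in $u$. It agrees with a run. Mark the positions of all events of $w$, and cut. The last receive belongs to a marked copy, so we obtain a canonical trace $wu'\,{?e}$ of length at most $2(|w|+1)n$.

By Theorem 5.5 and Lemma 7.2, the protocol is therefore not implementable exactly when one of the following holds:

- Front Coherence fails.
- There are a canonical trace $w$ of polynomial length and a message $e$ pending in $w$ such that no word $wu'\,{?e}$ of length at most $2(|w|+1)n$ is a canonical trace.

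This is a $\Sigma_2^p$ condition. ∎

**Lemma A.2.** *Assume Front Coherence. Let $wx$ be a canonical trace, where $x$ is an event of $q$. Let $\alpha e$ be a run with $w\sim\alpha e$ and $w|_q=\alpha|_q$.*

1. *If $q$ is the sender of $e$, then $x$ is a send.*
2. *If $q$ is the receiver of $e$ and $(wx\setminus\alpha)\,{!e}$ is compliant, then $x={?e}$.*

*Proof.* We have $wx\sim\alpha$. For item 1, Lemma 5.4 gives a run $\alpha\beta$ with $wx\sqsubseteq\alpha\beta$, and $\beta$ begins with a message sent by $q$.

For item 2, let $v=wx\setminus\alpha$. If the sender of $e$ is idle in $v$, append $!e$ to $v$. In either case its first event in $v$ is now $!e$, and $\mathrm{split}(\alpha)v$ is a canonical trace. Lemma 5.4 gives a run $\alpha\beta$ with $v\sqsubseteq\beta$. By sender-driven choice $\beta$ begins with $e$, so $x={?e}$. ∎

**Lemma A.3.** *In the architectures of Theorem 7.5, if Front Coherence holds and $(w,\rho)$ is a stuck pair, then $w$ is not completable.*

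*Proof.* Suppose $w$ is a prefix of a full word $z$. Call $p$ *waiting* if $w|_p\ne\rho|_p$. The receiver of every copy pending in $w$ is waiting. By Lemma A.1, two cases remain.

*No channel is bounded.* Sends never block, so the next event in $\rho$ of each waiting participant is a receive. The copy at the first incomplete position is therefore pending, and some waiting participant acts in $z$ after $w$.

Let $wux\le z$, where $x$ is the first event after $w$ of a waiting participant, say $q$. Let $\alpha e\le\rho$ end at the next position of $q$. Only non-waiting participants act in $u$, so $wu\sim\alpha e$. Lemma A.2 gives $x={?e}$.

The send of this copy lies in $w$, because its sender either has finished $\rho$ in $w$ or is idle in $u$. Every receive in $u$ belongs to a copy sent in $u$, because its receiver is not waiting. Erasing all copies sent in $u$ thus shows that $w\,{?e}$ is compliant. So the pair is not stuck, a contradiction.

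*The architecture is `mb` or `monob`.* The channel $\kappa$ of the first incomplete position is nonempty, since otherwise the send at that position could be performed. Let $f$ be the head of $\kappa$ and $q$ its receiver. All messages to $q$ pass through $\kappa$, so the first event $x$ of $q$ in $z$ after $w$ is either a send or $?f$. Let $\alpha e\le\rho$ end at the next position of $q$.

Suppose $q$ is the receiver of $e$. Then $e\neq f$, because the pair is stuck.

- If $x={?f}$, then $wx$ is a canonical trace that leaves a free slot in $\kappa$. The word $wx\setminus\alpha$ arises from it by erasure and so also leaves a free slot. Lemma A.2 gives $x={?e}$, a contradiction.
- If $x$ is a send, it is performed in $z$ while $f$ is still in $\kappa$. So $x$ uses another channel, or $\kappa$ has capacity at least two. In both cases $x\,{!e}$ is compliant. Lemma A.2, applied to $\mathrm{split}(\alpha)x$, again gives the contradiction $x={?e}$.

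Suppose $q$ is the sender of $e$. This cannot happen in `mb`, where $q$ is the receiver at the first incomplete position. In `monob`, the only channel must then be full, so the event following $w$ in $z$ is $?f$. This contradicts item 1 of Lemma A.2. ∎

**Proof of Theorem 7.5.** By Theorem 5.5 and Lemma A.3, a protocol is not implementable exactly when it violates Front Coherence or has a stuck pair.

Given a stuck pair, mark the next position of each waiting participant, every copy pending on a bounded channel, and the oldest pending copy of each message. Cutting preserves each participant's next event and whether it is allowed. So there is a stuck pair of polynomial size, and it can be checked in polynomial time.

Both classes contain unbounded `p2p`, for which implementability of finite protocols is co-NP-hard [8]. ∎

### A.6 Complexity: the lower bound

**Proof of the lower bound in Theorem 7.4.** Deciding the truth of
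$$\Phi=\forall A_1\dots A_k\ \exists E_1\dots E_l.\ C_1\wedge\dots\wedge C_h,$$
where the $C_j$ are clauses, is $\Pi_2^p$-complete [12, 13]. We may assume that each clause contains an existential literal: replace $C$ by $(C\vee E)\wedge(C\vee\neg E)$ for a fresh existential variable $E$.

*Messages and channels.* The participants are $\mathsf r,\mathsf t,\mathsf a,\mathsf c,\mathsf d$, together with $\mathsf b_\lambda$ and $\mathsf d_\lambda$ for each literal $\lambda$. The *owner* $o$ of a literal is $\mathsf a$ if the literal is universal and $\mathsf c$ if it is existential. All payloads are equal, so we omit them. The messages are
$$\begin{aligned}
&\mathit{reset}=\mathsf r\to\mathsf t,&&\mathit{exit}=\mathsf r\to\mathsf d,&&\mathit{again}=\mathsf r\to\mathsf c,\\
&\mathit{veto}=\mathsf c\to\mathsf r,&&\mathit{lock}=\mathsf a\to\mathsf t,&&\mathit{token}=\mathsf c\to\mathsf t,\\
&\mathit{go}_\lambda=o\to\mathsf b_\lambda,&&\mathit{block}_\lambda=\mathsf b_\lambda\to\mathsf r,&&\mathit{done}_\lambda=\mathsf b_\lambda\to o,\\
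&\mathit{probe}_\lambda=\mathsf c\to\mathsf d_\lambda.
\end{aligned}$$
Each of the pairs $\{\mathit{reset},\mathit{veto}\}$, $\{\mathit{exit},\mathit{lock}\}$ and $\{\mathit{block}_\lambda,\mathit{probe}_\lambda\}$ shares a channel. Every other ordered pair of participants has its own channel. All capacities are one. This architecture does not depend on $\Phi$.

*The protocol.* For a variable $Z$, put
$$V(Z)=\sum_{\lambda\in\{Z,\neg Z\}}\mathit{go}_\lambda\cdot\mathit{block}_\lambda\cdot\mathit{done}_\lambda .$$
Choosing $\lambda$ here stands for making $\lambda$ *false*. Let
$$R=V(E_1)\cdots V(E_l)\cdot\Big(\sum_{\lambda\in C_1}\mathit{probe}_\lambda\Big)\cdots\Big(\sum_{\lambda\in C_h}\mathit{probe}_\lambda\Big)\cdot\mathit{veto}\cdot\mathit{token},$$
$$\mathcal S_\Phi=(\mathit{reset}\cdot R\cdot\mathit{again})^*\cdot\mathit{exit}\cdot R\cdot V(A_1)\cdots V(A_k)\cdot\mathit{lock}.$$
Read as an LTS with a loop through its initial state, this is a protocol of linear size. A *round* is an occurrence of $\mathit{reset}\cdot R\cdot\mathit{again}$ or of $\mathit{exit}\cdot R$.

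The finite maximal runs have the following projections, where $B_E$ and $B_A$ receive one block for each existential or universal variable, in order:
$$\begin{aligned}
\mathsf r&:\ (!\mathit{reset}\ B_E\ ?\mathit{veto}\ !\mathit{again})^*\ !\mathit{exit}\ B_E\ ?\mathit{veto}\ B_A,\\
\mathsf t&:\ (?\mathit{reset}\ ?\mathit{token})^*\ ?\mathit{token}\ ?\mathit{lock},\\
\mathsf c&:\ (R|_{\mathsf c}\ ?\mathit{again})^*\ R|_{\mathsf c}.
\end{aligned}$$
Participant $\mathsf a$ performs $!\mathit{go}_\lambda\,?\mathit{done}_\lambda$ once for each universal variable and then sends *lock*. Each $\mathsf b_\lambda$ performs zero or more repetitions of $?\mathit{go}_\lambda\,!\mathit{block}_\lambda\,!\mathit{done}_\lambda$. Each remaining participant only receives, and always the same message.

Two properties follow by inspection.

- A local history at which a send is offered offers no receive, and is not the projection of a finite maximal run.
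- Two different receives are offered only to $\mathsf r$, between the blocks of opposite literals, and to $\mathsf t$, between *reset* and *token* at the start of a round.

For a canonical trace $w$, let $\rho(w)$ be a finite maximal run with as many resets as $w$ sends, in which $\mathsf a$ and, round by round, $\mathsf c$ make the choices recorded in $w$. The other choices are arbitrary.

**Claim 1.** *Every canonical trace $w$ agrees with $\rho(w)$. Hence Front Coherence holds.*

Write $\rho=\rho(w)$. By induction, let $w'x\le w$ with $w'\sqsubseteq\rho$, where $x$ is an event of $q$. If $x$ is a send, then $\rho|_q$ continues with a send after $w'|_q$, and that send is $x$ by the choice of $\rho$.

If $x$ is a receive, its copy is pending in $w'$ and so has a position in $\rho$. Thus $\rho|_q$ continues, necessarily with a receive $y$. Suppose $x\neq y$. There are two cases.

- *$q=\mathsf r$.* Then $x$ and $y$ receive blocks of opposite literals, so the copy received by $x$ belongs to a later round. It can be sent only after $\mathsf c$ has started that round. This requires the *again* of the current round, which $\mathsf r$ has not sent.
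- *$q=\mathsf t$, at the start of round $i$.* The exit round is followed by no reset, so $y={?\mathit{reset}}$ and $x={?\mathit{token}}$. Then $w$ contains an $i$-th $!\mathit{reset}$, and $w'$ contains the $i$-th $!\mathit{veto}$. When that veto was sent, its channel was empty and $\mathsf t$ had received fewer than $i$ resets. So the $i$-th $!\mathit{reset}$ comes later in $w$. But $\mathsf r$ performs it before receiving the $i$-th veto, hence while the shared channel is full.

Both cases are impossible. Front Coherence now follows from Lemma 5.4.

**Claim 2.** *If $\Phi$ is false, Completability fails.*

Take an assignment $\sigma$ to the universal variables that has no satisfying extension. Let $w$ be the word in which $\mathsf a$ and the $\mathsf b_\lambda$ perform their parts of $V(A_1)\cdots V(A_k)$ for the literals false under $\sigma$, after which $\mathsf a$ sends *lock*. This word is compliant and agrees with a run.

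Suppose $w$ extends to a full word, and consider the moment just before $?\mathit{lock}$. The message *exit* has not been sent, since its channel has been occupied. So $\mathsf r$ has received no universal block and no block of the exit round. However, $\mathsf t$ has received the last token, so $\mathsf c$ has sent all probes of the exit round.

When these probes were sent, the blocks of all literals chosen by $\mathsf a$, and by $\mathsf c$ in that round, were pending. A probe needs a free channel, so every clause contains a literal that was not chosen. Making the chosen literals false therefore extends $\sigma$ to a satisfying assignment, a contradiction.

**Claim 3.** *If $\Phi$ is true, every canonical trace $w$ is completable.*

Let $\rho=\rho(w)$. We *advance* $w$ by repeatedly appending the next event of the first incomplete position of $\rho$. A receive appended in this way is always allowed. A send $!e$ is refused only if its channel holds a copy from a later position. That copy has a different sender, so its message is the partner of $e$ on a shared channel. We examine each possibility.

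- $e=\mathit{reset}$ does not arise, since all resets of $\rho$ have been sent.
- $e=\mathit{veto}$ is not refused, since $\mathsf r$ must receive it before sending a later reset.
- $e=\mathit{lock}$ is not refused, since there is no later position.
- $e=\mathit{block}_\lambda$ is not refused. For existential $\lambda$, a later probe requires the $\mathit{done}_\lambda$ that follows this block. For universal $\lambda$, there is no later probe.
- $e=\mathit{probe}_\lambda$ is not refused for existential $\lambda$, since a later block requires a later send of $\mathsf c$. If it is refused for universal $\lambda$, we change $\rho$ to probe an existential literal of the same clause. Agreement is preserved, because neither $\mathsf c$ nor any $\mathsf d_\mu$ has acted at or beyond this position.
- $e=\mathit{exit}$ is refused if *lock* is pending.

So advancing either produces a full word or *halts* at *exit*, with *lock* pending and all earlier positions complete. Suppose it halts.

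If $\mathsf c$ has sent the veto of the exit round, let $\mathsf c$ send the token and $\mathsf t$ receive it, unless this has already happened. Then let $\mathsf t$ receive *lock*. Advancing can no longer halt, so it produces a full word.

Otherwise the channel of *reset* is free. Let $\mathsf r$ send *reset*, and advance the new canonical trace along the run given by Claim 1, which has one more round. Advancing halts again at *exit*. Now $\mathsf c$ has just received *again* and has not acted in the exit round. The only pending messages are *lock* and one block for each universal variable. These blocks define an assignment $\sigma$.

Since $\Phi$ is true, $\sigma$ has a satisfying extension. Let $\mathsf c$ and the $\mathsf b_\lambda$ perform their parts of $V(E_1)\cdots V(E_l)$ for the existential literals false under this extension. For each clause, let $\mathsf c$ probe a true literal, whose channel is free, and let the probe be received at once. Then let $\mathsf c$ send *veto*. The resulting word is compliant and agrees with the run that makes these choices, so we finish as in the previous case.

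By Claims 1–3 and Theorem 5.5, $\mathcal S_\Phi$ is implementable if and only if $\Phi$ is true. ∎
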